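\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{maincor}{Corollary B}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Cg}{\mathcal{C}_{(\fg,\fg_\0)}}
\newcommand{\Cz}{\mathcal{C}_{(\fz,\fz_\0)}}
\newcommand{\Fg}{\mathcal{F}_{(\fg,\fg_\0)}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
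\newcommand{\V}{\mathcal{V}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\opH}{H}

\title[A direct proof of stratification]{A direct proof of stratification for Lie superalgebra representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a classical Lie superalgebra with a splitting detecting subalgebra $\fz$, and assume that invariant closed sets are realized as supports. Hamil proved that $\Stab(\Cg)$ is then stratified, in both the tensor triangular and the homological sense. We give a direct proof. The Cousin complex of the bundle $\bigoplus_i\Omega^i(i)$ on the projective space of $\fz_\1$ is a finite resolution of the trivial $\fz$-module, and linear algebra then shows that tensor ideal localizing subcategories are determined by their supports. No earlier stratification, nilpotence or descent theorem is used. The Balmer spectrum and the homological spectrum are computed along the way.
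\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg=\fg_\0\oplus\fg_\1$ be a complex classical Lie superalgebra. Write $\Cg$ for the category of $\fg$-supermodules that are sums of finite-dimensional simple $\fg_\0$-modules, and $\Fg$ for its finite-dimensional part. Boe, Kujawa, and Nakano \cite{BKN10} showed that the cohomology of these categories is controlled by a small detecting subalgebra $\fz\leq\fg$, together with a group $N$ acting on $\fz_\1$. For $\fg=\mathfrak{gl}(m|n)$ they later identified the Balmer spectrum of the stable category $\stab(\Fg)$ with the space $N\text{-}\Proj\opH^\bullet(\fz,\fz_\0;\C)$ of homogeneous $N$-prime ideals \cite{BKN17}.

\subsection{}
The next question is to describe the $\otimes$-ideal localizing subcategories of the large stable category $\Stab(\Cg)$. The models are Neeman's theorem for commutative Noetherian rings \cite{Nee92a} and the theorem of Benson, Iyengar, and Krause (BIK) for finite groups \cite{BIK11}. In both, the answer is given by the spectrum of a ring acting on the category. The cohomology ring of $\fg$ is in general too small for this. One uses instead tt-stratification \cite{BHS23}, which is based on the Balmer spectrum, or h-stratification \cite{BHSZ24}, which is based on the homological spectrum. The following two results are due to Hamil \cite{Ham25}.

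\begin{mainthm}
Suppose that the classical Lie superalgebra $\fg$ has a splitting detecting subalgebra $\fz$ for which Assumption \ref{assumption} holds. Then $\Stab(\Cg)$ is tt-stratified by $\Spc(\stab(\Fg))$. It is also h-stratified, and the two stratifications coincide.
\end{mainthm}

\begin{maincor}
Under the same hypotheses, the $\otimes$-ideal localizing subcategories of $\Stab(\Cg)$ correspond bijectively to the subsets of $N\text{-}\Proj\opH^\bullet(\fz,\fz_\0;\C)$.
\end{maincor}

\subsection{}
The proof in \cite{Ham25}, which is the only earlier one we know, rests on several substantial theorems. The first is BIK stratification for $\fz$, which Hamil and Nakano \cite{HN24} obtained from the homotopy category of injectives, the BGG correspondence and a version of Neeman's theorem. The second is the determination of the Balmer spectrum and the Nerves-of-Steel Conjecture for $\fg$, which go through a nilpotence theorem \cite{HN24}. These are combined by means of the comparison theorems between the three kinds of stratification \cite{BHS23,BHSZ24} and two applications of the descent theorem of \cite{BHSZ24}.

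\subsection{}
Our aim is to prove Theorem A and Corollary B without any of these results. To each point $p$ of the projective space $X$ of $\fz_\1$, closed or not, we attach an explicit $\fz$-module $A(p)$. It is an exterior algebra over the residue field of $p$. The argument has three steps.
\begin{enumerate}
\item The $A(p)$ are the fibers of a vector bundle on $X$ whose total cohomology is $\C$. Its Cousin complex therefore builds the trivial module out of the $A(p)$ (Proposition \ref{resolution}).
\item For any module $M$, either $M\otimes A(p)$ is projective or $A(p)$ lies in the $\otimes$-ideal generated by $M$. This is linear algebra for a single odd operator (Lemma \ref{dichotomy}). With step (1) and splitting, it shows that a $\otimes$-ideal localizing subcategory is determined by its support in $X$ (Theorem \ref{membership}).
\item Whether $p$ lies in the support of a $\fg$-module depends only on the closure of the $N$-orbit of $p$ (Lemma \ref{saturated}).
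\end{enumerate}
What remains is to match our support with the abstract ones. For this we need only the general facts recalled in Section 2, none of which is a stratification result.

Several of the ideas have earlier sources. Building the unit from residue fields, by filtering torsion modules, is Neeman's method \cite{Nee92a}. Rank varieties over extension fields were introduced by Benson, Carlson, and Rickard \cite{BCR96}, and the functors $M\mapsto M_x$ are those of Duflo and Serganova \cite{DS05}. Restriction to odd elements over extension fields, and the use of splitting \cite{SS22} to pass from $\fz$ to $\fg$, occur in \cite{HN24,Ham25}. The projection formula argument in Theorem \ref{membership} is a standard one; for abstract versions, in which generation of the unit is a hypothesis, see \cite[Theorems C and D]{BHSZ24} and \cite[Theorem 1.1]{Gom25}. The bundle in step (1) is Beilinson's \cite{Bei78}. When $\dim\fz_\1=2$, our resolution is the familiar sequence relating the generic and Pr\"ufer modules of the Kronecker algebra \cite{Rin79}. The point of this paper is that this resolution gives generation directly, whereas \cite{Ham25} deduces generation from a stratification theorem.

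\section{Tensor triangulated categories}

In this section $\K$ is a rigidly-compactly generated tensor triangulated category (TTC) with unit $\unit$ and compact part $\K^c$.

\subsection{Support data}\label{S:support}
We abbreviate ``$\otimes$-ideal localizing subcategory'' to \emph{localizing ideal}, and write $\Loc_\otimes\langle-\rangle$ for the localizing ideal generated by a class of objects. Localizing subcategories are closed under direct summands.

A \emph{support datum} on $\K$ with values in a set $S$ assigns a subset $s(M)\subseteq S$ to each object, so that
\begin{gather*}
s(0)=\emptyset,\qquad s(\unit)=S,\qquad s(\Sigma M)=s(M),\\
s\Big(\bigoplus_i M_i\Big)=\bigcup_i s(M_i),\qquad s(M\otimes M')=s(M)\cap s(M'),
\end{gather*}
and $s(M)\subseteq s(M')\cup s(M'')$ for each distinguished triangle $M'\to M\to M''\to\Sigma M'$. For a class of objects $\LL$ put $s(\LL)=\bigcup_{M\in\LL}s(M)$. The objects supported in a given subset of $S$ form a localizing ideal. Hence two objects that generate the same localizing ideal have the same support.

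\subsection{The Balmer spectrum}\label{S:balmer}
The space $\Spc(\K^c)$ consists of the prime thick $\otimes$-ideals of $\K^c$. The sets $\supp(M)=\{\mathscr P\mid M\notin\mathscr P\}$, for $M\in\K^c$, form a basis of closed sets. We use two general facts.
\begin{itemize}
\item[(B1)] If $\mathscr J$ is a thick $\otimes$-ideal of $\K^c$, then $\Loc_\otimes\langle\mathscr J\rangle\cap\K^c=\mathscr J$. See \cite[Lemma 2.2]{Nee92b} and \cite[Theorem 4.1]{BF11}.
\item[(B2)] Let $Y$ be a Zariski space, that is, a Noetherian space in which each irreducible closed set has a unique generic point. Let $s$ be a support datum with values in $Y$ that is closed on compact objects. Suppose that $\mathscr J\mapsto s(\mathscr J)$ and $W\mapsto\{M\in\K^c\mid s(M)\subseteq W\}$ are inverse bijections between thick $\otimes$-ideals of $\K^c$ and specialization closed subsets of $Y$. Then there is a homeomorphism $Y\cong\Spc(\K^c)$ carrying $s(M)$ to $\supp(M)$ for all compact $M$. See \cite[Theorem 5.2]{Bal05}; all thick $\otimes$-ideals are radical here, by rigidity.
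\end{itemize}

\subsection{Balmer--Favi support and tt-stratification}
Assume that $\Spc(\K^c)$ is Noetherian. For a specialization closed subset $W$, let $\K^c_W$ be the class of compact objects supported in $W$. Then $\supp(\K^c_W)=W$, and by \cite{BF11} there is a distinguished triangle
\[
e(W)\to\unit\to f(W)\to\Sigma e(W)\qquad\text{with}\quad e(W)\in\Loc_\otimes\langle\K^c_W\rangle,\quad f(W)\otimes\K^c_W=0 .
\]
For a point $y$, write $\{y\}=W_1\setminus W_2$ with $W_1,W_2$ specialization closed and put $g(y)=e(W_1)\otimes f(W_2)$. The \emph{Balmer--Favi support} of $M$ is $\Supp_{\mathrm{BF}}(M)=\{y\mid M\otimes g(y)\neq0\}$. The category $\K$ is \emph{tt-stratified} if it satisfies
\begin{itemize}
\item the \emph{local-to-global principle}: $\Loc_\otimes\langle M\rangle=\Loc_\otimes\langle M\otimes g(y)\mid y\in\Spc(\K^c)\rangle$ for all $M$; and
\item \emph{minimality}: each $\Loc_\otimes\langle g(y)\rangle$ is a minimal nonzero localizing ideal.
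\end{itemize}

\begin{lemma}\label{idempotent}
Let $s$ be a support datum with values in $S$, and let $\psi\colon S\to\Spc(\K^c)$ be a map with $s(M)=\psi^{-1}(\supp M)$ for all compact $M$. Then $s(g(y))=\psi^{-1}(y)$ for all $y$.
\end{lemma}

\begin{proof}
We have $s(\K^c_W)=\psi^{-1}(W)$. So $s(e(W))$ is contained in $\psi^{-1}(W)$, and $s(f(W))$ is disjoint from it. By the triangle these two supports cover $S$. Hence they equal $\psi^{-1}(W)$ and its complement. Now apply the tensor product formula.
\end{proof}

\subsection{Homological support and h-stratification}
The homological spectrum $\Spc^{\mathrm h}(\K^c)$ is the set of maximal Serre $\otimes$-ideals $\mathscr B$ of the category of finitely presented $\K^c$-modules. Each $\mathscr B$ determines a pure-injective object $E_{\mathscr B}$ of $\K$, and one sets $\Supp^{\mathrm h}(M)=\{\mathscr B\mid\mathsf{hom}(M,E_{\mathscr B})\neq0\}$. The following hold for every $\K$.
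\begin{itemize}
\item[(H1)] The comparison map $\phi\colon\Spc^{\mathrm h}(\K^c)\to\Spc(\K^c)$ is surjective \cite[Corollary 3.9]{Bal20a}.
\item[(H2)] $\Supp^{\mathrm h}$ is a support datum, and $\Supp^{\mathrm h}(M)=\phi^{-1}(\supp M)$ for compact $M$ \cite[Theorem 1.2]{Bal20b}.
\item[(H3)] $\Supp^{\mathrm h}(E_{\mathscr B})=\{\mathscr B\}$ \cite[Example 4.8 and Corollary 4.9]{Bal20b}.
\end{itemize}
The category $\K$ is \emph{h-stratified} if $\Supp^{\mathrm h}$ gives a bijection from localizing ideals to subsets of $\Spc^{\mathrm h}(\K^c)$. The Nerves-of-Steel Conjecture for $\K$ is the assertion that $\phi$ is bijective.

\section{Lie superalgebras}

Modules are supermodules, morphisms are even, and $\otimes$ means $\otimes_\C$. For a field extension $k/\C$ we write $M_k=k\otimes M$. The parity change $\Pi$ is given by tensoring with the odd one-dimensional trivial module.

\subsection{The module categories and their stable categories}
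Let $\fg$ be classical. Thus $\fg$ is finite-dimensional, and $\fg_\0$ is the Lie algebra of a connected reductive group $G_\0$ which acts on $\fg_\1$ compatibly with the bracket. Let $G$ be the corresponding supergroup. Its rational modules are the objects of $\Cg$ on which the action of $\fg_\0$ integrates to $G_\0$. We do not assume that all objects of $\Cg$ are of this kind.

We recall the standard structure of these categories; see \cite{BKN17} or \cite[Section 3.2]{Ham25}. Every object of $\Cg$ is the union of its finite-dimensional submodules. The module $U(\fg)\otimes_{U(\fg_\0)}B$ is projective whenever $B$ is a sum of finite-dimensional simple $\fg_\0$-modules, and the finite-dimensional modules of this form generate $\Cg$. Projective and injective objects coincide. The stable category $\Stab(\Cg)$ is a rigidly-compactly generated TTC with compact part $\stab(\Fg)$. Its triangles come from short exact sequences and its coproducts are direct sums.

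\subsection{Detecting subalgebras and support varieties}\label{S:detecting}
A detecting subalgebra has the form $\fz_\1=\fg_\1^H$, $\fz_\0=[\fz_\1,\fz_\1]$, where $H\leq G_\0$ is the stabilizer of a generic point of $\fg_\1$. The group $N$ is the normalizer of $H$ in $G_\0$. From this construction we need only that $N$ is a closed subgroup of $G_\0$ preserving $\fz_\1$. Put
\[
R=S^\bullet(\fz_\1^*),\qquad X=\Proj R,\qquad Y=N\text{-}\Proj R .
\]
The space $Y$ is the topological quotient of $X$ under the surjection $\rho(p)=\bigcap_{n\in N}np$. One has $\rho(p)=\rho(q)$ if and only if $\overline{Np}=\overline{Nq}$. The closed subsets of $Y$ correspond to the $N$-stable closed subsets of $X$, and $Y$ is a Zariski space \cite[Section 2.3]{BKN17}.

The hypotheses of \cite{Ham25} are as follows. They are in force for the rest of the paper.

\begin{assumption}\label{assumption}
The subalgebra $\fz$ is the Lie superalgebra of a subgroup $Z\leq G$, and it is \emph{splitting}: $\C$ is a direct summand of $\ind_Z^G\C$. Moreover:
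\begin{itemize}
\item[(i)] $\fz_\0$ is a torus (the Lie algebra of a torus of $G_\0$), and $[\fz_\0,\fz_\1]=0$;
\item[(ii)] every $N$-stable closed subset of $X$ equals $V_{(\fz,\fz_\0)}(M)$ for some $M\in\Fg$.
\end{itemize}
\end{assumption}

To explain (ii), note that $\fz_\0$ is central in $\fz$ by (i). So each $M\in\Cz$ is the direct sum, as a $\fz$-module, of its weight spaces $M_\lambda$ for $\lambda\in\fz_\0^*$. The relative cochain complex computing $\opH^\bullet(\fz,\fz_\0;M)$ is, up to signs that do not affect cycles or boundaries,
\begin{equation}\label{cochains}
\Big(R\otimes M^{\fz_\0},\ \sum_i t_i\otimes v_i\Big),
\end{equation}
where $(v_i)$ and $(t_i)$ are dual bases of $\fz_\1$ and $\fz_\1^*$. In particular $\opH^\bullet(\fz,\fz_\0;\C)=R$. For finite-dimensional $M$, the variety $V_{(\fz,\fz_\0)}(M)$ is the closed subset of $X$ defined by the annihilator of the finitely generated $R$-module $\Ext^\bullet_{(\fz,\fz_\0)}(M,M)=\opH^\bullet(\fz,\fz_\0;M^*\otimes M)$.

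\subsection{Splitting subalgebras}
We need the usual properties of induction on the whole of $\Cz$, and not only on rational modules. Restriction is omitted from the notation.

\begin{lemma}\label{induction}
Restriction $\Cg\to\Cz$ preserves projectives, and it has a right adjoint $I$ with the following properties.
\begin{itemize}
\item[(a)] $I$ is exact and preserves direct sums and projectives.
\item[(b)] $M\otimes I(E)\cong I(M\otimes E)$ for $M\in\Cg$ and $E\in\Cz$.
\item[(c)] $\C$ is a direct summand of $I(\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend a basis of $\fz_\1$ to one of $\fg_\1$ by $\fz_\0$-weight vectors $w_1,\dots,w_r$. By the PBW theorem, the restriction of $U(\fg)\otimes_{U(\fg_\0)}B$ to $\fz$ is induced from the semisimple $\fz_\0$-module $\bigoplus_{i_1<\dots<i_j}w_{i_1}\cdots w_{i_j}\otimes B$. So restriction preserves projectives. Its right adjoint sends $E$ to the largest submodule of $\Hom_{U(\fz)}(U(\fg),E)$ that lies in $\Cg$.

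(a) For each finite-dimensional projective $P$, the functor $\Hom_\fg(P,I(-))=\Hom_\fz(P,-)$ is exact and preserves sums. These $P$ generate, so the same holds for $I$. As the right adjoint of an exact functor, $I$ preserves injectives, which are the projectives.

(b) The natural map $M\otimes I(E)\to I(M\otimes E)$ is an isomorphism for finite-dimensional $M$, because both sides represent $\Hom_\fz(M^*\otimes-,E)$. By (a), both sides commute with directed unions in $M$.

(c) Write $I(\C)=M'\oplus M''$, where $M'$ is the sum of the simple $\fg_\0$-submodules that integrate to $G_\0$ and $M''$ is the sum of the others. Both are $\fg$-submodules. Indeed, $\fg_\1\otimes M'$ and $\fg_\1^*\otimes M'$ are integrable, so there are no nonzero $\fg_\0$-maps $\fg_\1\otimes M'\to M''$ or $\fg_\1\otimes M''\to M'$. On rational $G$-modules, $M'$ represents $\Hom_\fz(-,\C)=\Hom_{Z^\circ}(-,\C)$, where $Z^\circ$ is the identity component. So $M'\cong\ind_{Z^\circ}^G\C$. Averaging over the finite group $Z/Z^\circ$ shows that $\ind_Z^G\C$ is a summand of $M'$, and hence so is $\C$.
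\end{proof}

Thus restriction and $I$ induce exact, coproduct-preserving functors between the stable categories.

\section{Stratification for Lie superalgebra representations}

From now on $\K=\Stab(\Cg)$.

\subsection{Supports for detecting subalgebras}
Let $k/\C$ be a field extension, let $0\neq x\in(\fz_\1)_k$, and let $M\in\Cz$. Regard $x$ as an operator on $M_k$ and set
\[
M_x=\ker x/(\ker x\cap\im x).
\]
On $(M_\lambda)_k$ the operator $x^2$ is the scalar $c_\lambda=\frac12\lambda([x,x])$. So $M_x$ is the homology of $x$ on the sum of those $(M_\lambda)_k$ for which $c_\lambda=0$.

The vector $x$ defines a $k$-point of $X$. If its image is $p$, we say that $x$ \emph{lies over} $p$. There is a tautological vector over $p$, defined over the residue field $\kappa(p)$, and every vector over $p$ arises from it by field extension and scaling. Hence the vanishing of $M_x$ depends only on $p$, and we may define
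\[
\V(M)=\{p\in X\mid M_x\neq0\text{ for $x$ lying over }p\}.
\]
The next lemma is standard (compare \cite{DS05,BKN10}), and we include the proof.

\begin{lemma}\label{rank}
\leavevmode
\begin{itemize}
\item[(a)] $\V$ is a support datum on $\Stab(\Cz)$, and hence by restriction on $\K$.
\item[(b)] If $M\in\Cz$ is finite-dimensional, then $\V(M)=\V(M^*)=V_{(\fz,\fz_\0)}(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functor $M\mapsto M_x$ preserves direct sums, sends $\C$ to $k$, and takes short exact sequences to periodic long exact sequences. It kills projectives, because for projective $M$ the PBW theorem shows that $(M_\lambda)_k$ is free over $k[x]/(x^2)$ when $c_\lambda=0$. It remains to see that $(M\otimes M')_x\cong M_x\otimes_kM'_x$, and we may assume that $M=M_\lambda$ and $M'=M'_\mu$. If $c_\lambda=c_\mu=0$, this is the K\"unneth formula. If, say, $c_\lambda\neq0$, then the operator $a=x\otimes1$ on $(M\otimes M')_k$ satisfies $xa+ax=2c_\lambda$. So $\ker x\subseteq\im x$, and both sides vanish.

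(b) The first equality holds because $(M^*)_x\cong(M_x)^*$. Let $E=(M^*\otimes M)^{\fz_\0}=\bigoplus_\lambda(M_\lambda)^*\otimes M_\lambda$. Then $\V(E)=\V(M)$ by (a). By \eqref{cochains}, a point $p$ lies in $V_{(\fz,\fz_\0)}(M)$ exactly when the differential module $R_p\otimes E$ has nonzero homology. Here $R_p$ is the ordinary localization, a regular local ring; call its residue field $k$.

Let $D$ be a finitely generated differential $R_p$-module, and let $r\in pR_p$ be a nonzerodivisor on $D$. Then $\opH(D/rD)=0$ if and only if $r$ is bijective on $\opH(D)$. By Nakayama's lemma this happens if and only if $\opH(D)=0$. Apply this along a regular system of parameters. It follows that $\opH(R_p\otimes E)\neq0$ if and only if $\opH(k\otimes E)\neq0$. The last homology group is $E_x$ for the vector $x=\sum_i\bar t_iv_i$, which lies over $p$.
\end{proof}

\subsection{A resolution of the trivial module}
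Let $\mathcal S=\ker(\fz_\1^*\otimes\cO_X\to\cO_X(1))$, and consider the vector bundle
\[
\cA=\Lambda^\bullet\mathcal S=\bigoplus_i\Omega^i_X(i),
\]
with parity given by $i$ modulo $2$. Let $\fz_\1$ act on $\cA$ by contraction and let $\fz_\0$ act by zero. Contractions anticommute, so this is an $\cO_X$-linear action of $\fz$. Let $A(p)$ be the fiber of $\cA$ at $p\in X$. If $k=\kappa(p)$ and $x$ is the tautological vector over $p$, then
\[
A(p)=\Lambda_k^\bullet(x^\perp),\qquad\text{where } x^\perp=\big((\fz_\1)_k/kx\big)^* .
\]
We regard $A(p)$ as an object of $\Cz$. It is infinite-dimensional over $\C$ unless $p$ is closed.

\begin{proposition}\label{resolution}
A localizing subcategory $\mathscr D$ of $\Stab(\Cz)$ that contains $A(p)$ for every $p\in X$ also contains $\C$.
\end{proposition}

\begin{proof}
If $\fz_\1=0$ the stable category is zero, so assume that $d=\dim\fz_\1-1\geq0$. We first recall a case of Bott's formula:
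\begin{equation}\label{bott}
\opH^0(X,\cA)=\C,\qquad \opH^j(X,\cA)=0\quad\text{for }j>0 .
\end{equation}
Indeed, the Koszul sequence
\[
0\to\Lambda^i\mathcal S\to\Lambda^i(\fz_\1^*)\otimes\cO_X\to\Lambda^{i-1}(\fz_\1^*)\otimes\cO_X(1)\to\dots\to\cO_X(i)\to0
\]
resolves $\Lambda^i\mathcal S$ by sheaves without higher cohomology. The global sections of this resolution form the degree $i$ part of the Koszul resolution of $\C$ over $R$. That part is exact for $i>0$ and is $\C$ for $i=0$.

Since $X$ is smooth, $\cO_X$ has the flasque Cousin resolution \cite[Chapter IV, \S2]{Har66}
\[
0\to\cO_X\to\mathcal J^0\to\dots\to\mathcal J^d\to0 .
\]
Here $\mathcal J^j$ is the direct sum, over the points $p$ of codimension $j$, of the skyscraper sheaves at $p$ with value $J_p=\opH^j_{\mathfrak m_p}(\cO_{X,p})$. Every element of $J_p$ is killed by a power of the maximal ideal $\mathfrak m_p$. Tensoring with $\cA$ gives a resolution of $\cA$ by sums of skyscraper sheaves, compatible with the action of $\fz$. By \eqref{bott}, its global sections form an exact sequence in $\Cz$:
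\begin{equation}\label{cousin}
0\to\C\to\bigoplus_{\operatorname{codim}p=0}C_p\to\dots\to\bigoplus_{\operatorname{codim}p=d}C_p\to0,\qquad C_p=\cA_p\otimes_{\cO_{X,p}}J_p .
\end{equation}

This sequence is finite, so it suffices to show that each $C_p$ lies in $\mathscr D$. Let $F_n\subseteq C_p$ be the submodule killed by $\mathfrak m_p^n$. The stalk $\cA_p$ is free, so $F_{n+1}/F_n$ is the tensor product of $\cA_p$ with a $\kappa(p)$-vector space. It is therefore a direct sum of copies of $A(p)$. By induction every $F_n$ lies in $\mathscr D$. Finally $C_p=\bigcup_nF_n$, and the telescope sequence $0\to\bigoplus_nF_n\to\bigoplus_nF_n\to C_p\to0$ shows that $C_p\in\mathscr D$.
\end{proof}

\subsection{Supports determine localizing ideals}

\begin{lemma}\label{dichotomy}
Let $M\in\Cz$ and $p\in X$.
\begin{itemize}
\item[(a)] If $p\notin\V(M)$, then $M\otimes A(p)$ is projective.
\item[(b)] If $p\in\V(M)$, then $A(p)$ is a direct summand of $M\otimes E$ for some $E\in\Cz$.
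\end{itemize}
\end{lemma}

\begin{proof}
Let $k=\kappa(p)$, let $x$ be the tautological vector, and let $\fh$ be the $k$-subalgebra $(\fz_\0)_k\oplus kx$ of $\fz_k$. A nonzero form of top degree in $A(p)$ is killed by $\fh$ and generates $A(p)$ over $\fz_k$. Comparing dimensions over $k$ gives $A(p)\cong U(\fz_k)\otimes_{U(\fh)}k$ up to parity. The tensor identity then gives, again up to parity,
\begin{equation}\label{tensorid}
M\otimes A(p)=M_k\otimes_kA(p)\cong U(\fz_k)\otimes_{U(\fh)}M_k .
\end{equation}

(a) Choose graded subspaces $B_\lambda\subseteq(M_\lambda)_k$ as follows. If $c_\lambda\neq0$, take the even part. If $c_\lambda=0$, take a complement to $\ker x=\im x$. In both cases $x$ is injective on $B_\lambda$ and $(M_\lambda)_k=B_\lambda\oplus xB_\lambda$. So $M_k\cong U(\fh)\otimes_{U(\fh_\0)}B$ with $B=\bigoplus_\lambda B_\lambda$. The right side of \eqref{tensorid} is then $U(\fz)\otimes_{U(\fz_\0)}B$, which is projective.

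(b) Choose $\lambda$ and a vector $m\in(M_\lambda)_k$ in $\ker x\setminus\im x$. Choose a finite-dimensional submodule $L\subseteq M_\lambda$ with $m\in L_k$. Then $L_x\neq0$. By Lemma \ref{rank}, the module $M'=M_\lambda\otimes L^*$ has $M'_x\neq0$, and $\fz_\0$ acts on it by zero. Take a homogeneous vector of $M'_k$ in $\ker x\setminus\im x$. It spans an $\fh$-module summand isomorphic to $k$ or $\Pi k$, since any graded complement containing $\im x$ is $\fh$-stable. By \eqref{tensorid} for $M'$, either $A(p)$ or $\Pi A(p)$ is a summand of $M'\otimes A(p)$. So we may take for $E$ either $L^*\otimes A(p)$ or its parity change.
\end{proof}

The following is the central statement. It does not use Assumption \ref{assumption}(ii).

\begin{theorem}\label{membership}
Let $\LL$ be a localizing ideal of $\K$, and let $M\in\K$. If $\V(M)\subseteq\V(\LL)$, then $M\in\LL$.
\end{theorem}

\begin{proof}
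By Lemma \ref{induction}(a),
\[
\mathscr D=\{E\in\Stab(\Cz)\mid M\otimes I(E)\in\LL\}
\]
is a localizing subcategory. We check with Lemma \ref{dichotomy} that it contains every $A(p)$.

If $p\notin\V(M)$, then $M\otimes I(A(p))\cong I(M\otimes A(p))$ is projective, so it is zero in $\K$. If $p\in\V(M)$, then $p\in\V(Q)$ for some $Q\in\LL$, and $A(p)$ is a summand of some $Q\otimes E$. Hence $I(A(p))$ is a summand of $Q\otimes I(E)$, and so lies in $\LL$. In both cases $A(p)\in\mathscr D$.

By Proposition \ref{resolution}, $\C\in\mathscr D$. Thus $\LL$ contains $M\otimes I(\C)$, which has $M$ as a summand by Lemma \ref{induction}(c).
\end{proof}

\subsection{The action of $N$}

\begin{lemma}\label{saturated}
For every $M\in\Cg$, the set $\V(M)$ is a union of fibers of $\rho\colon X\to Y$.
\end{lemma}

\begin{proof}
Let $k/\C$ be algebraically closed and let $\gamma\in G_\0(k)$. We claim that $M_k$ has a $k$-linear automorphism $\tilde\gamma$ with $\tilde\gamma x\tilde\gamma^{-1}=\gamma\cdot x$ for all $x\in(\fg_\1)_k$. This is clear for rational modules. In general it suffices to treat elements of the root subgroups and of a maximal torus $T$, since these generate $G_\0(k)$. If $\gamma=\exp(u)$ for a root vector $u$, then $u$ is locally nilpotent on $M_k$, and we take $\tilde\gamma=\exp(u)$. An element $\gamma\in T(k)$ is a homomorphism from the character lattice of $T$ to $k^\times$. As $k^\times$ is divisible, it extends to a homomorphism of abstract groups $\chi\colon(\operatorname{Lie}T)^*\to k^\times$. Let $\tilde\gamma$ act by $\chi(\mu)$ on the $\operatorname{Lie}T$-weight space of weight $\mu$. This proves the claim, and it follows that
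\begin{equation}\label{invariance}
M_x\cong M_{nx}\qquad\text{for all } n\in N(k)\text{ and } 0\neq x\in(\fz_\1)_k .
\end{equation}
In particular $\V(M)$ is stable under $N=N(\C)$.

Let $p\in X$, and let $N^\circ$ be the identity component of $N$. The variety $N^\circ\times\overline{\{p\}}$ is irreducible. Its generic point projects to $p$, and the action map sends it to the generic point $p^\circ$ of $\overline{N^\circ p}$. Taking for $k$ an algebraic closure of its function field, we obtain $n\in N(k)$ and $x$ over $p$ such that $nx$ lies over $p^\circ$. By \eqref{invariance}, $p\in\V(M)$ if and only if $p^\circ\in\V(M)$.

The irreducible components of $\overline{Np}$ are the finitely many $N$-translates of $\overline{\{p^\circ\}}$. So if $\rho(p)=\rho(q)$, then $q^\circ$ is an $N$-translate of $p^\circ$. Hence $p\in\V(M)$ if and only if $q\in\V(M)$.
\end{proof}

For $M\in\K$ put $\sigma(M)=\rho(\V(M))$. By the lemma, $\V(M)=\rho^{-1}(\sigma(M))$. So $\sigma$ is a support datum on $\K$ with values in $Y$, and Theorem \ref{membership} says that
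\begin{equation}\label{key}
\LL=\{M\in\K\mid\sigma(M)\subseteq\sigma(\LL)\}\qquad\text{for every localizing ideal }\LL .
\end{equation}
In particular, objects with the same support generate the same localizing ideal, and only the zero object has empty support.

\subsection{Stratification}
We now prove the two results of the introduction, in a more precise form.

\begin{mainthm}
Under Assumption \ref{assumption}, the category $\K=\Stab(\Cg)$ is tt-stratified and h-stratified. There is a homeomorphism $Y\cong\Spc(\K^c)$, the comparison map $\phi$ is bijective, and under these identifications $\sigma=\Supp_{\mathrm{BF}}=\Supp^{\mathrm h}$.
\end{mainthm}

\begin{proof}
\emph{The spectrum.} By Lemma \ref{rank}(b) and Assumption \ref{assumption}(ii), the sets $\sigma(M)$ with $M$ compact are exactly the closed subsets of $Y$. So every specialization closed $W\subseteq Y$ is the support of the thick $\otimes$-ideal $\{M\in\K^c\mid\sigma(M)\subseteq W\}$. Conversely, for a thick $\otimes$-ideal $\mathscr J$ of $\K^c$, fact (B1) and \eqref{key} give
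\[
\mathscr J=\Loc_\otimes\langle\mathscr J\rangle\cap\K^c=\{M\in\K^c\mid\sigma(M)\subseteq\sigma(\mathscr J)\}.
\]
By (B2) we may identify $\Spc(\K^c)$ with the Noetherian space $Y$, so that $\sigma=\supp$ on compact objects.

\emph{Tensor triangular stratification.} Lemma \ref{idempotent} gives $\sigma(g(y))=\{y\}$. Hence $\sigma(M\otimes g(y))=\sigma(M)\cap\{y\}$, and so $\sigma=\Supp_{\mathrm{BF}}$. The objects $M$ and $\bigoplus_yM\otimes g(y)$ have the same support, so by \eqref{key} the local-to-global principle holds. A nonzero object of $\Loc_\otimes\langle g(y)\rangle$ has support $\{y\}$, so it generates that ideal. This is minimality.

Moreover, any subset $W\subseteq Y$ is the support of $\Loc_\otimes\langle g(y)\mid y\in W\rangle$. Together with \eqref{key}, this shows that $\sigma$ induces a bijection
\begin{equation}\label{bijection}
\{\text{localizing ideals of }\K\}\xrightarrow{\ \sim\ }\{\text{subsets of }Y\}.
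\end{equation}

\emph{Homological stratification.} By (H2) and Lemma \ref{idempotent}, $\Supp^{\mathrm h}(g(y))=\phi^{-1}(y)$. Any $M$ generates the same localizing ideal as $\bigoplus_{y\in\sigma(M)}g(y)$, so
\[
\Supp^{\mathrm h}(M)=\phi^{-1}(\sigma(M)).
\]
Taking $M=E_{\mathscr B}$ and using (H3), we see that each singleton $\{\mathscr B\}$ is a full fiber of $\phi$. So $\phi$ is injective, and by (H1) it is bijective. It identifies $\Supp^{\mathrm h}$ with $\sigma$, and \eqref{bijection} now says that $\K$ is h-stratified.
\end{proof}

\begin{maincor}
Under Assumption \ref{assumption}, the map $\LL\mapsto\sigma(\LL)$ is a bijection from the $\otimes$-ideal localizing subcategories of $\Stab(\Cg)$ to the subsets of $N\text{-}\Proj\opH^\bullet(\fz,\fz_\0;\C)$. Its inverse sends $W$ to $\{M\mid\V(M)\subseteq\rho^{-1}(W)\}$.
\end{maincor}

\begin{proof}
Since $\opH^\bullet(\fz,\fz_\0;\C)=R$, the bijection is \eqref{bijection}. The inverse is given by \eqref{key}.
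\end{proof}

\end{document}
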